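# Sharp periods for centralizers and parabolic subgroups in spherical Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cumplido, González-Meneses and Perego proved that the centralizers of the powers of an element of a spherical Artin group form a periodic sequence. They made three conjectures about this period and about finite orbits of parabolic subgroups. We prove the first two and determine the largest period in every irreducible type. We decide the third in every type except $E_8$. It fails in types $D_{2k}$ and $E_7$, and it becomes true in all types if the conjectured bound is replaced by the Coxeter number. We also bound the complexity of computing canonical reduction systems, and we extend the Birman–Lubotzky–McCarthy existence theorem to type $D$.

## 1. Introduction

Let $G$ be an Artin group of spherical type, and let $\pi:G\to W$ be the projection to its Coxeter group. Write $Z(\gamma)$ for the centralizer of $\gamma$, and $\mathrm{Br}_n$ for the braid group on $n$ strands.

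A *vertex* is a proper nontrivial irreducible parabolic subgroup $P$ of $G$. Let $z_P$ be the generator of its centre that is conjugate to a positive element. Vertices $P,Q$ are *adjacent* if $z_P$ and $z_Q$ commute [CGGW]. A vertex is *$\alpha$-periodic* if its orbit under conjugation by $\alpha$ is finite. The *canonical reduction system* $CRS(\alpha)$ is the set of $\alpha$-periodic vertices adjacent to all $\alpha$-periodic vertices [CGP]. For braids this is the notion of [BLM].

### Previous results

Cumplido, González-Meneses and Perego [CGP, §4.3], with help from Marin, proved that $Z(\gamma),Z(\gamma^2),\dots$ is periodic. They compute its least period $p(\gamma)$ using the eigenvalues of the generalized Krammer matrix of $\gamma$. This gives an algorithm for $CRS(\alpha)$, whose complexity they leave open because they have no bound on $p$. They conjecture the following [CGP, §§4.3–4.4].

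1. The period $p(\gamma)$ is bounded in terms of $G$.
2. The size of a finite orbit of a vertex under an element is bounded in terms of the rank.
3. The bound in (2) is the largest order of a periodic element, that is, of a torsion element of $G/Z(G)$.

They prove (2) and (3) for braid groups. I know of no later progress on these conjectures.

### New results

Let $m(\gamma)$ be the order of the image of $\gamma$ in $W/Z(W)$.

**Theorem A.** For every spherical $G$ and every $\gamma\in G$, the period $p(\gamma)$ divides $m(\gamma)$, and
$$Z(\gamma^k)=Z(\gamma^{\gcd(k,\,p(\gamma))})\qquad(k\ge1).$$
The size of every finite $\gamma$-orbit of vertices divides $p(\gamma)$.

Theorem A follows quickly from a theorem of Marin. Most of the paper is devoted to the optimal constants.

Let $G$ be irreducible of rank at least 2, with Coxeter number $h$. Put $\bar h=h/|Z(W)|$. This is the largest order of a torsion element of $G/Z(G)$; see [So]. Let $N(G)$ be the largest period $p(\gamma)$, and let $M(G)$ be the largest size of a finite orbit of a vertex under an element. Let $g(n)$ be Landau's function, the largest order of an element of the symmetric group $S_n$.

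**Theorem B.** The constants are as follows. In particular, $M(G)\le h$ in every type.

| type | $h$ | $\bar h$ | $N(G)$ | $M(G)$ |
|---|---|---|---|---|
| $A_{n-1}$, $n\ge3$ | $n$ | $n$ | $g(n)$ | $n$ (from [CGP]) |
| $B_n$, $n\ge3$ | $2n$ | $n$ | $g(n)$ | $n$ |
| $D_4$ | 6 | 3 | 4 | 4 |
| $D_n$, $n\ge5$ odd | $2n-2$ | $2n-2$ | $2g(n-1)$ | $2n-2$ |
| $D_n$, $n\ge6$ even | $2n-2$ | $n-1$ | $2g(n-1)$ | $2n-4$ |
| $E_6$ | 12 | 12 | 12 | 12 |
| $E_7$ | 18 | 9 | 15 | 12 or 15 |
| $E_8$ | 30 | 15 | 30 | between 15 and 30 |
| $F_4$ | 12 | 6 | 6 | 6 |
| $H_3$ | 10 | 5 | 5 | 5 |
| $H_4$ | 30 | 15 | 15 | 15 |
| $I_2(k)$, $k\ge4$ | $k$ | $k/\gcd(k,2)$ | $\bar h$ | $\bar h$ |

So conjecture (1) holds, with the optimal constant $N(G)$. Conjecture (2) holds with one necessary qualification: for dihedral factors the bound must depend on the label $k$, as (3) already predicts. Conjecture (3) is false in types $D_{2k}$ and $E_7$, and true in all other types except possibly $E_8$. If orders in (3) are measured modulo $\Delta^2$ instead of modulo the centre, the bound becomes $h$ and is always valid.

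**Theorem C.** Fix a spherical $G$, and let $\alpha$ be given by a word of length $\ell$. Then $CRS(\alpha)$ is the set of vertices with finite orbit under the single group $Z(\alpha^{m(\alpha)})$. It can be computed in time $2^{O(\ell)}$, and its emptiness can be decided in space $O(\ell^2)$.

For mapping class groups, and so in types $A$ and $B$, polynomial-time algorithms are known [BW]. The complexity bounds are new for the other types.

Birman, Lubotzky and McCarthy proved that a reducible mapping class of infinite order has a nonempty canonical reduction system. This covers type $A$, and also type $B$ by [CC]. We prove the analogue in type $D$.

**Theorem D.** Let $G$ have type $D_n$, $n\ge4$. Then $CRS(\alpha)\ne\varnothing$ if and only if $\alpha$ has a periodic vertex and has infinite order in $G/Z(G)$.

I do not determine $M(G)$ exactly for $E_7$ and $E_8$, and I do not prove Theorem D for the exceptional types.

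## 2. Quoted results

We use the following facts.

**(F1)** The pure Artin group $\ker\pi$ is residually torsion-free nilpotent [Ma1, Ma2]. Torsion-free nilpotent groups have unique roots. Hence $u^k=v^k$, with $k\ne0$ and $u,v$ pure, implies $u=v$.

**(F2)** The normalizer of $P$ is $Z(z_P)$. If nonzero powers of $z_P$ and $z_Q$ commute, then $z_P$ and $z_Q$ commute. If such powers are equal, then $P=Q$, since $P$ is the parabolic closure of each nonzero power of $z_P$ [CGGW].

**(F3)** The set $CRS(\alpha)$ is finite, is equivariant under conjugation, and equals $CRS(\alpha^k)$ for $k\ne0$ [CGP, §3].

**(F4)** Let $z=\Delta^kz_1\cdots z_r$ be in left normal form. If $P$ and $P^z$ are standard, then so is every $P^{\Delta^kz_1\cdots z_i}$ [CGP, §2.3]. If $\gamma$ and $\gamma^z$ lie in a super summit set, then so does every $\gamma^{\Delta^kz_1\cdots z_i}$. A super summit conjugate is found by cycling and decycling, which never increase canonical length [EM, Pi].

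**(F5)** Some conjugate of $\alpha$ in its set of sliding circuits, and hence in its super summit set, has a standard canonical reduction system [CGP, §4.1].

**(F6)** The largest element order in $W/Z(W)$ is $4,12,15,30,6,5,15$ in types $D_4,E_6,E_7,E_8,F_4,H_3,H_4$ respectively. In type $E_7$ the next largest is 12. See [Ca] for the Weyl groups; for $H_3$ and $H_4$ the quotients are $\mathrm{Alt}_5$ and $\mathrm{Alt}_5\wr C_2$. In dihedral type the largest order is $\bar h$.

We also use standard Nielsen–Thurston theory [BLM, FM].

## 3. Proofs of Theorems A and C

**Lemma 1.** If $\pi(\beta)$ is central, then $Z(\beta^k)=Z(\beta)$ for all $k\ne0$.

*Proof.* Since $\pi(Z(G))=Z(W)$, we may multiply $\beta$ by a central element and assume it is pure. If $u$ commutes with $\beta^k$, then the pure elements $u\beta u^{-1}$ and $\beta$ have the same $k$-th power. They are equal by (F1). ∎

**Proof of Theorem A.** Put $m=m(\gamma)$ and $H(\gamma)=Z(\gamma^m)$. By Lemma 1,
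$$Z(\gamma^k)\subseteq Z(\gamma^{km})=H(\gamma)\qquad(k\ge1).$$
Conjugation by $\gamma$ is an automorphism of $H(\gamma)$ whose order $p$ divides $m$. The group $Z(\gamma^k)$ is the fixed subgroup of its $k$-th power. It therefore depends only on $\gcd(k,p)$, and it equals $H(\gamma)$ exactly when $p\mid k$. Thus $p=p(\gamma)$.

By (F2), a vertex $P$ is $\gamma$-periodic if and only if $z_P\in H(\gamma)$. In that case $\gamma^p$ fixes $P$. ∎

The proof also shows the following. If $\gamma\in G'\le G$, with both groups spherical Artin, then the period of $\gamma$ in $G'$ divides its period in $G$.

**Lemma 2.** A vertex belongs to $CRS(\alpha)$ if and only if its $H(\alpha)$-orbit is finite.

*Proof.* By (F3), $CRS(\alpha)$ is finite and $H(\alpha)$-invariant.

Conversely, suppose that $P$ has a finite $H(\alpha)$-orbit. Then $P$ is $\alpha$-periodic, because $\alpha\in H(\alpha)$. If $Q$ is $\alpha$-periodic, then $z_Q\in H(\alpha)$, so a nonzero power of $z_Q$ normalizes $P$. By (F2), $P$ and $Q$ are adjacent. ∎

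**Proof of Theorem C.** The first assertion is Lemma 2. Let $m=m(\alpha)$, and let $\mathcal S$ be the super summit set of $\alpha^m$. Its elements have the same infimum and the same canonical length, which is at most $m\ell$. So $|\mathcal S|\le|W|^{m\ell}$, and each element is stored in $O(\ell)$ bits.

For $\gamma\in\mathcal S$, call a vertex $P$ *stable* if $P^z$ is standard for every $z\in Z(\gamma)$. Since $H(\gamma)=Z(\gamma)$, Lemma 2 shows that stable vertices lie in $CRS(\gamma)$. If $CRS(\gamma)$ is standard, all its vertices are stable. By (F3) and (F5), if $\gamma\in\mathcal S$ has the largest number of stable vertices, then these vertices form $CRS(\gamma)$. Conjugating back gives $CRS(\alpha)$.

To test stability, form a directed graph on triples $(\gamma',s,Q)$. Here $\gamma'\in\mathcal S$, $s$ is simple, and $Q$ is a standard vertex or a symbol $*$. Let $t\ne1$ be simple, with $(s,t)$ left-weighted and $(\gamma')^t\in\mathcal S$. Draw an edge to $((\gamma')^t,t,Q')$, where $Q'=Q^t$ if $Q\ne*$ and $Q^t$ is standard, and $Q'=*$ otherwise.

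Multiplying by a central element makes any $z\in Z(\gamma)$ positive. So by (F4), a standard vertex $P$ is unstable exactly when some $(\gamma,s,*)$ is reachable from $(\gamma,\Delta,P)$.

This graph has $2^{O(\ell)}$ nodes. By (F4), $\mathcal S$ and the required conjugators are also found by a graph search, using simple conjugations that preserve infimum and supremum. This proves the time bound.

By Savitch's theorem, each of these reachability questions can be decided in space $O(\ell^2)$. Running through all candidates $(\gamma,P)$ decides whether a stable vertex exists. ∎

## 4. Lower bounds

### Orbits

Let $\delta$ be a product of all the standard generators, each taken once. Then $\delta^{\bar h}$ is central, so all $\delta$-orbits are finite.

The Coxeter element $w=\pi(\delta)$ has order $h$, and $\langle w\rangle$ acts freely on the roots. The reflection in a root $\rho$ therefore has an orbit of size $h$, unless $h$ is even and $w^{h/2}\rho=-\rho$, in which case the size is $h/2$. If $Z(W)=1$, the second alternative cannot hold for every root. Each reflection generates the image of a vertex of rank one. Hence
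$$N(G)\ge M(G)\ge\bar h. \tag{1}$$

Apply (1) to the parabolic subgroups $D_{n-1}\subset D_n$ for $n$ even (with $D_3=A_3$) and $E_6\subset E_7$. This gives
$$M(D_n)\ge2n-4\quad(n\text{ even}),\qquad M(E_7)\ge12. \tag{2}$$
These are the counterexamples to conjecture (3).

### Periods

The next construction uses flags of eigenvectors, as in He and Nie's construction of good elements [HN].

View the roots $\Phi$ as linear forms on the complexified reflection representation $V$. Let $v_1,\dots,v_r$ be eigenvectors of $w\in W$ such that no root vanishes on all of them. Let $\Phi_j$ be the set of roots vanishing on $v_1,\dots,v_j$, with $\Phi_0=\Phi$. A root in $\Phi_{j-1}\setminus\Phi_j$ has *level* $j$. Two roots of level $j$ are in the same *block* if they are proportional modulo $\operatorname{span}\Phi_j$. The element $w$ permutes the blocks.

**Lemma 3.** There is $\gamma\in G$ such that the size of every $w$-orbit of blocks divides $p(\gamma)$.

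*Proof.* Let $V^\circ$ be the complement of the root hyperplanes. Then $G=\pi_1(V^\circ/W)$ and $\ker\pi=\pi_1(V^\circ)$.

Let $U_j$ be the common kernel of $\Phi_j$ with the kernels of the level $j$ roots removed. The removed hyperplanes correspond to the blocks of level $j$. Put $U=\prod U_j$ and $v=(v_1,\dots,v_r)\in U$. For each block $B$, say of level $j$, choose a meridian loop around its hyperplane in $U_j$, based at $v_j$. Regard it as a loop $\lambda_B$ in $U$ based at $v$.

The torus $(S^1)^r$ acts on $U$ by scalars. The union $C$ of the torus translates of the loops $\lambda_B$ is compact. Put $F(y)=\sum_j\varepsilon^jy_j$. For a root $\rho$ of level $j$,
$$\rho(F(y))=\varepsilon^j\big(\rho(y_j)+O(\varepsilon)\big)$$
uniformly on $C$. So for small $\varepsilon>0$ we have $F(C)\subset V^\circ$. Moreover $F\lambda_B$ has winding number 1 around the hyperplanes of the roots in $B$, and 0 around all the others.

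Write $wv_j=e^{i\theta_j}v_j$, and put $r_t=(e^{it\theta_j})_j$. Then $wF(r_tv)=F(r_{t+1}v)$. So the path $F(r_tv)$, $0\le t\le1$, defines an element $\gamma\in G$. If $q$ is the order of $w$, then $\gamma^q$ is the loop $F(r_tv)$, $0\le t\le q$.

The torus $(s,t)\mapsto F(r_t\lambda_B(s))$ shows that $\gamma^q$ commutes with $F\lambda_B$. By Theorem A, so does $\gamma^{p(\gamma)}$. Conjugation by $\gamma$ permutes winding numbers according to $w$. Hence $w^{p(\gamma)}B=B$. ∎

**Types $A_{n-1}$ and $B_n$, $n\ge3$.** Let $w\in S_n$ have cycles of lengths $a_1,\dots,a_r$. Order them so that $a_r\ne2$, unless all lengths equal 2. Let $v_j$ be an eigenvector supported on the $j$-th cycle whose entries there are the distinct $a_j$-th roots of unity.

For $j<r$ and $a$ in the $j$-th cycle, the roots $\pm(e_a-e_b)$ with $b$ in a later cycle form a block. Its orbit has size $a_j$. If $a_r\ge3$ and $a$ lies in the last cycle, the block $\{\pm(e_a-e_{w(a)})\}$ has an orbit of size $a_r$. If all lengths equal 2, then $r\ge2$. In every case the least common multiple of these orbit sizes is the order of $w$.

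Thus $N(A_{n-1})\ge g(n)$. Since $A_{n-1}\subset B_n$, also $N(B_n)\ge g(n)$.

**Type $D_n$, $n\ge5$.** Choose a partition $a_1+\dots+a_r=n-1$ with least common multiple $g(n-1)$, such that $a_r$ has the largest 2-adic valuation. Let $w$ be a signed permutation with these cycles on the first $n-1$ coordinates. Choose the signs so that the number of negative cycles is even, as follows.

- If $a_r$ is even, make all $r$ cycles negative, and adjust the sign of $we_n=\pm e_n$.
- If $a_r$ is odd, then all $a_j$ are odd. Also $r\ge2$, since $g(k)\ge2(k-2)>k$ for odd $k\ge5$. Put $we_n=e_n$, make cycles $2,\dots,r$ negative, and adjust the sign of the first.

Each cycle is negative or has odd length. It therefore supports an eigenvector $v_j$ whose entries on the cycle are nonzero and distinct up to sign.

For $j<r$, the set $\Phi_j$ spans the coordinates of the later cycles together with $e_n$. So for $a$ in the $j$-th cycle, the block of $e_a+e_n$ has an orbit of size $a_j$. For $a$ in the last cycle, $w^{a_r}(e_a+e_n)=-e_a+e_n$, so the orbit has size $2a_r$. Hence $N(D_n)\ge2g(n-1)$.

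**Type $E_7$.** There is a parabolic subgroup of type $A_4\times A_2$. The product of the elements $\delta$ of its two factors has vertex orbits of sizes 5 and 3. Hence $N(E_7)\ge15$.

**Type $E_8$.** The roots orthogonal to a subsystem $\Psi$ of type $A_4$ form a subsystem $\Psi'$ of type $A_4$. Let $w=w_1w_2$, where $w_1\in W(\Psi)$ is a 5-cycle and $w_2\in W(\Psi')$ has cycle type $(2,3)$.

Take for $v_1$ an eigenvector with eigenvalue $e^{2\pi i/5}$, defined over $\mathbb Q(e^{2\pi i/5})$. Its Galois conjugates span the span of $\Psi$, so $\Phi_1=\Psi'$. Modulo $\operatorname{span}\Psi'$, the element $w$ has order 5 and no real eigenline. So the blocks of level 1 have orbits of size 5.

Continue the flag with the type $A$ vectors for $w_2$, projected to the span of $\Psi'$. These give block orbits of sizes 2 and 3. Hence $N(E_8)\ge30$.

## 5. Upper bounds outside type $D_n$, $n\ge5$

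For the exceptional types, the dihedral types and $D_4$, Theorem A and (F6) give the upper bounds in Theorem B. For $A_{n-1}$, Theorem A gives $N\le g(n)$.

The next lemma refines the argument of [CGP, §4.4].

**Lemma 4.** Let $f$ be a braid, and cut the punctured disk along $CRS(f)$. The following numbers each divide the length of some cycle of the permutation of $f$:

- the number $re$, where $X$ is a piece with orbit size $r$ on which $f^r$ has finite order $e$;
- the size of any finite $f$-orbit of curves.

*Proof.* The curves in an orbit inside $CRS(f)$ bound disjoint disks. So the size of that orbit divides the cycle length of any enclosed puncture.

On $X$, the class $f^r$ is represented by a rotation of order $e$. The piece has at least two inner holes, each a puncture or a curve of $CRS(f)$, and at most one is the centre of the rotation. Any other has an $f$-orbit of size $re$. This proves the first claim.

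A periodic curve outside $CRS(f)$ lies in such a piece $X$, and its orbit size divides $re$. ∎

The group of type $B_n$ is the subgroup of $\mathrm{Br}_{n+1}$ fixing the first puncture. Under this identification each $z_P^2$ is a nonzero power of a Dehn twist about an essential curve; see [CC]. The permutations of these braids have order at most $g(n)$ and cycles of length at most $n$. Theorem A in $\mathrm{Br}_{n+1}$ gives $N(B_n)\le g(n)$, and Lemma 4 gives $M(B_n)\le n$.

## 6. Type $D_n$

Throughout this section $G$ has type $D_n$, $n\ge4$. We describe its vertices as regions of the hyperbolic plane. The description is modelled on that of curves in a surface with a marked point in [KLS], and the analysis of lifts follows Nielsen's method.

### 6.1. A model for the vertices

Let $K=\langle x_1,\dots,x_n\mid x_i^2\rangle$. The generator $\sigma_i$ of $\mathrm{Br}_n$ acts on $K$ by $x_i\mapsto x_{i+1}$ and $x_{i+1}\mapsto x_{i+1}x_ix_{i+1}$, fixing the other generators.

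By [Al, CP], $G$ is the index two subgroup $K^+\rtimes\mathrm{Br}_n$ of $\widehat G=K\rtimes\mathrm{Br}_n$, where $K^+$ is the free subgroup of words of even length. Its standard generators are $x_1\sigma_1x_1,\sigma_1,\dots,\sigma_{n-1}$. Conjugation by $x_1$ is a diagram automorphism, so $\widehat G$ acts on the vertices. The permutation underlying the signed permutation $\pi(\alpha)$ is that of the image of $\alpha$ in $\mathrm{Br}_n$.

Realize $K$ as the fundamental group of a hyperbolic orbifold $\mathcal O=\mathbb H^2/K$, a plane with $n$ cone points of order 2 and one cusp. Conjugacy classes of involutions in $K$ correspond to cone points. Elements of $\widehat G$ act on $K$ as lifts of mapping classes. They therefore act on $\partial\mathbb H^2$ by orientation-preserving homeomorphisms. We also call the parabolic fixed points of $K$ *cusps*.

A *curve* is a simple closed curve enclosing between 2 and $n-1$ cone points. We use geodesic representatives. A curve enclosing two cone points is represented by a *doubled arc* joining them.

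For a multicurve $\Gamma$, a *$\Gamma$-region* is a component $Y$ of the complement of the lifts of $\Gamma$ in $\mathbb H^2$. It is the interior of the convex hull of its limit set $\Lambda(Y)$, so $\widehat G$ acts on regions. It covers a piece of $\mathcal O$ cut along $\Gamma$. Its stabilizer $K_Y$ in $K$ is the fundamental group of that piece, and is nonelementary.

We use two standard facts.

**(S1)** If a lift of a nonzero power of the Dehn twist about $c$ fixes the limit set of a $c$-region pointwise, then it fixes no other point of the circle. Indeed, it acts as an earthquake based at that region, and all its shears have the same direction [Th].

**(S2)** A pseudo-Anosov class has no periodic homotopy class of essential arcs or of nonperipheral closed geodesics, simple or not. For an orbifold piece, this follows by passing to a finite manifold cover.

For a vertex $P$, let $\Lambda_P$ be the fixed set of $z_P^2$ on the circle.

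**Lemma 5.** The map $P\mapsto\Lambda_P$ is an equivariant bijection from the vertices to the set consisting of the cusps and the limit sets of $c$-regions, where $c$ ranges over all curves.

*Proof.* Put $y_k=x_1\cdots x_k$, let $t_k$ be the full twist in $\mathrm{Br}_k$, and put $u_k=y_kt_k$. The element $t_k$ acts on $x_1,\dots,x_k$ by $x\mapsto y_k^{-1}xy_k$. Hence $t_k$ centralizes $\langle y_k,x_{k+1},\dots,x_n\rangle$, while $u_k$ centralizes $\langle x_1,\dots,x_k\rangle$ and $\mathrm{Br}_k$. In particular $u_n$ is central.

Up to $\widehat G$-conjugacy the vertices are the following.

- $\mathrm{Br}_k$, for $2\le k<n$. Here $z_P^2$ is a power of $t_k$. By (S1), $\Lambda_P$ is the limit set of a region covering the outside of the round curve around the first $k$ cone points.
- The standard subgroup of type $D_k$, for $3\le k<n$. Here $z_P^2$ is a power of $u_k$. By (S1), $\Lambda_P$ is the limit set of a region covering the inside of that curve.
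- $\mathrm{Br}_n$. Here $t_n$ acts as the parabolic element $y_n^{-1}$, so $\Lambda_P$ is a cusp.

Every curve can be made round by a braid. The group $K$ is transitive on cusps, and on the regions covering a given side of a curve. This proves surjectivity.

If $P$ and $Q$ give the same region, then $z_P^2$ and $z_Q^2$ project to the same power of the same twist. They differ by an element of $K$ fixing the limit set pointwise. So they are equal, and $P=Q$ by (F2). Finally, the stabilizer in $\widehat G$ of the cusp of $y_n$ is $\langle y_n\rangle\times\mathrm{Br}_n$, which normalizes $\mathrm{Br}_n$. This proves injectivity. ∎

From now on we identify each vertex with its cusp or region.

### 6.2. A canonical invariant object

Let $\alpha\in G$ have image $f\in\mathrm{Br}_n$. Put $\Gamma=CRS(f)$ and $H=H(\alpha)$. The group $H$ preserves $\Gamma$, and so acts on the tree $T$ whose nodes are the $\Gamma$-regions and whose edges are the lifts of $\Gamma$.

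Call a $\Gamma$-region *quiet* if a nonzero power of $\alpha$ fixes its limit set pointwise.

**Proposition 6.** At least one of the following holds.

- **(Q)** There is a unique quiet region $Y$.
- **(P)** There is a unique $\alpha$-periodic $\Gamma$-region $Y$, and it covers a pseudo-Anosov piece.
- **(C)** $H$ fixes a cusp.
- **(L)** $H$ preserves a geodesic line $A$. Moreover, either $\alpha$ fixes both endpoints of $A$, or $A$ covers a doubled arc.

In cases (Q) and (P), $H$ preserves $Y$.

*Proof.* Let $Y$ be a periodic region. If its piece is pseudo-Anosov, then $Y$ has at most one periodic boundary line or cusp. Two would determine a periodic essential arc, contrary to (S2).

Otherwise some power of $\alpha$ acts on $K_Y$ as conjugation by an element $\kappa\in K_Y$, and so acts on $\Lambda(Y)$ as $\kappa$. If two boundary lines are periodic, a power of $\kappa$ fixes four points of the circle and is trivial. Thus *a region with two periodic boundary lines is quiet*.

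Next, *adjacent regions $Y,Y'$ cannot both be quiet*. Suppose they were, and let their common line cover $c\in\Gamma$. A power of $\alpha$ fixes $K_Y$ and $K_{Y'}$ elementwise. If $c$ is a doubled arc, then $Y'=xY$ for an involution $x$. That power then fixes $x$ too, because $K_Y$ has trivial centralizer in $K$. In either case it fixes the fundamental group of the piece obtained by erasing $c$. A power of $f$ then fixes a curve crossing $c$, contradicting $c\in CRS(f)$.

The periodic regions span a subtree of $T$, possibly empty. If two regions were quiet, every region between them would be quiet, which is impossible. So either (Q) holds or there is no quiet region. In the latter case the periodic subtree is empty, one edge, or one node.

*The subtree is empty.* Then $\alpha$ translates along an axis in $T$, and $H$ preserves this axis. The edges of the axis form a nested, locally finite family of geodesics. They converge to one point of the circle at each end. The line joining these two points satisfies (L).

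*The subtree is one edge.* Let $A$ be that line. If $\alpha$ exchanges its endpoints, it exchanges its sides. Since $f$ cannot exchange the inside and outside of a curve, $A$ then covers a doubled arc. So (L) holds.

*The subtree is one node $Y$.* Either (P) holds, or the element $\kappa$ above has infinite order. In the second case $H$ preserves $Y$ and centralizes a nonzero power of $\kappa$. So $H$ fixes the fixed points of $\kappa$, which gives (C) or (L). ∎

In case (Q), $f$ has some finite order $e$ on the piece covered by $Y$. By Lemma 4, $e$ divides a cycle length of $f$. The element $\alpha^e$ acts on $K_Y$ as conjugation by a unique $\kappa\in K_Y$. Since $Y$ is quiet, $\kappa^2=1$. By uniqueness, $\alpha$ commutes with $\kappa$. Consequently,
$$\text{either }\alpha^e\text{ fixes }\Lambda(Y)\text{ pointwise, or }\alpha^{2e}\text{ does and }f\text{ fixes a cone point.} \tag{3}$$

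### 6.3. The bound on orbits

Let $P$ have a finite $\alpha$-orbit of size $d$, so that $z_P\in H$. If $P$ is a $c$-region $R$, then the $f$-orbit of $c$ has size $a\le n$ by Lemma 4. We go through the cases of Proposition 6.

*Case (C).* The fixed cusp lies in $\Lambda_P$. Either $P$ is that cusp and $d=1$, or $R$ is the unique $c$-region whose limit set contains it, and $d=a$.

*Case (L).* The element $z_P^2$ fixes both endpoints of $A$. So $P$ is a region and $A\subset\overline R$. If $A$ is a lift of $c$, then $d\le2$. Otherwise $R$ is the unique $c$-region containing $A$, and $d=a$.

*Cases (P) and (Q).* If $\Lambda(Y)\subset\Lambda_P$, then $Y\subset R$ and $d=a$. Otherwise $\Lambda(Y)$ meets a component $J$ of the complement of $\Lambda_P$. The element $z_P^2$ preserves the closed set $\Lambda(Y)$ and acts on $J$ without fixed points. So $\Lambda(Y)$ contains the endpoints of $J$. These are either the cusp $P$, or the endpoints of a boundary line $L$ of $R$.

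In case (P), the line $L$ cannot be interior to $Y$, by (S2). Nor can it bound $Y$. If it did, it would equal $\overline R\cap\overline Y$ and so be periodic, giving a second periodic $\Gamma$-region. Thus $P$ is the unique periodic cusp of $Y$, and $d=1$.

In case (Q), a power of $\alpha$ fixing $\Lambda(Y)$ pointwise fixes the cusp, or fixes $L$ and each of its sides. It therefore fixes $P$. By (3), either $d\le e\le n$, or $d\mid2e$ and $f$ fixes a cone point. In the second case $e\le n-1$.

We have shown that $d\le2n-2$. Suppose now that $n$ is even and $d>2n-4$. Since $2n-4\ge n$, we must have $e=n-1$ and $d=2n-2$, and $f$ has cycle type $(n-1,1)$. The two cycles of $\pi(\alpha)$ have the same sign and odd length. Hence $\pi(\alpha)^{n-1}=\pm1$, and Theorem A gives $d\mid n-1$, a contradiction.

Together with (1) and (2), this determines $M(D_n)$.

### 6.4. The bound on periods

Let $q$ be the order of the permutation of $f$. Then $\alpha^{2q}$ is pure, so $p(\alpha)\mid2q$.

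**Lemma 7.** If $p(\alpha)\nmid q$, then $f$ fixes a cone point.

*Proof.* Put $\beta=\alpha^q$. Some $u\in G$ commutes with $\beta^2$ but not with $\beta$. The braid $f^q$ is pure, so by Lemma 1 the image of $u$ in $\mathrm{Br}_n$ commutes with it. Hence $u\beta u^{-1}=\eta\beta$ with $1\ne\eta\in K^+$.

From $(\eta\beta)^2=\beta^2$ we get $\beta\eta\beta^{-1}=\eta^{-1}$. In particular $\eta\in H$. The element $\eta$ has infinite order. It is not parabolic, since an orientation-preserving homeomorphism cannot conjugate a parabolic element to its inverse. So $\eta$ is hyperbolic and $\beta$ exchanges its two fixed points. It follows that *$\beta$ fixes no point of the circle*.

This excludes case (C). In case (P), $\eta$ lies in $K_Y$ and has a periodic axis. By (S2) this axis bounds $Y$, which gives a second periodic region. So (P) is excluded too. In case (Q) we have $e\mid q$, so the first alternative of (3) fails and $f$ fixes a cone point.

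In case (L), the line $A$ covers a doubled arc and $\beta$ reverses it. The involutions of $K$ preserving $A$ are indexed by $\mathbb Z$, in order along $A$. They belong alternately to the two cone points of the arc. The element $\beta$ acts on them by $j\mapsto j_0-j$. It preserves parity because $f^q$ is pure, so it fixes exactly one of them. Then $\alpha$ fixes this involution too, and $f$ fixes its cone point. ∎

Lemma 7 gives $N(D_n)\le\max(g(n),\,2g(n-1))$.

It remains to see that $g(n)\le2g(n-1)$. Write $g(n)$ as a product of powers of distinct primes whose sum is at most $n$. If one of them is even, halve it. Otherwise replace one of them by the largest power of 2 below it. The sum decreases, and the product is at least $g(n)/2$.

Thus $N(D_n)\le2g(n-1)$, and the proof of Theorem B is complete. ∎

### 6.5. Proof of Theorem D

Suppose that $P\in CRS(\alpha)$. Then $P$ is periodic. If $\alpha$ had a central power, every vertex would be periodic. Then $z_P$ would commute with every standard generator, and so would act trivially on the circle, contrary to Lemma 5.

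Conversely, suppose that $\alpha$ has a periodic vertex and no nonzero central power. By Lemma 2, it suffices to find a nonempty finite $H$-invariant set of vertices.

In case (C), take the cusp. In cases (P) and (Q) with $\Gamma\ne\varnothing$, take the $c$-regions containing $Y$, for $c\in\Gamma$.

Case (Q) with $\Gamma=\varnothing$ does not occur. There a power of $\alpha$ acts trivially on the circle and has the form $\kappa u_n^j$ with $\kappa\in K$. Then $\kappa=1$, and that power is central. In case (P) with $\Gamma=\varnothing$, §6.3 shows that there is only one periodic vertex, so $H$ fixes it.

It remains to treat case (L). By §6.3, every periodic vertex is a region whose closure contains $A$. Let $\mathcal C$ be the set of curves underlying these regions. It is nonempty and $H$-invariant. If $A$ is a lift of some $c\in\mathcal C$, take the two $c$-regions adjacent to $A$.

Otherwise the image of $A$ in $\mathcal O$ misses every curve of $\mathcal C$. Let $\mathcal B$ be the set of essential boundary curves of the subsurface filled by $\mathcal C$. This set is finite and $H$-invariant. Choose finitely many curves of $\mathcal C$ that fill the same subsurface, and let $E$ be the union of their geodesics.

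The set $\mathcal B$ is nonempty. Otherwise every component of $\mathcal O\setminus E$ would be a disk with at most one cone point, or a neighbourhood of the cusp. A lift of such a component has at most one limit point, so it cannot contain $A$.

The image of $A$ can be pushed off a regular neighbourhood of $E$ by a bounded homotopy. It then misses a representative of each $c\in\mathcal B$. So the endpoints of $A$ are not linked with those of any lift of $c$. Hence $A$ lies in the closure of one or two $c$-regions. These regions, for $c\in\mathcal B$, form the required finite $H$-invariant set. ∎
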